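\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FDP}{\textup{FDP}}
\newcommand{\TPP}{\textup{TPP}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{The SLOPE Trade-off under Arbitrary Correlations:\\ A Sharp Barrier for Convex Variable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under linear sparsity, neither the Lasso nor SLOPE can combine high power with a vanishing false discovery proportion (FDP), however strong the signals are. This is known for Gaussian designs with independent features, which are believed to be the favorable case. We prove that the trade-off holds for Gaussian designs with \emph{every} positive definite covariance matrix, for every symmetric convex penalty and every differentiable convex loss. With $n$ observations and $k$ signals of random positions and signs, an estimator whose power is close to one has FDP at least $\exp\{-(1+o(1))n/(2k)\}$. The Lasso attains this exponent under independence, so no choice of correlations, penalty or loss improves on it. We also show that, at every sparsity level, exact recovery of each $k$-sparse sign pattern among $p$ features requires $n\ge(2-o(1))k\log(p-k)$. Wainwright's threshold for the Lasso under independence is thus a barrier for the whole class of methods and designs. The bounds are non-asymptotic and need no eigenvalue or incoherence condition. The proofs use convex geometry in place of approximate message passing.
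\end{abstract}

\section{Introduction}

Penalized regression is used to select variables as often as to estimate coefficients. In the linear model $y=X\beta+w$, with an $n\times p$ design $X$ and a sparse vector $\beta$, one computes
\begin{equation}\label{eq:ls}
\widehat\beta\in\arg\min_b\ \tfrac12\|y-Xb\|^2+\rho(b)
\end{equation}
and reports the support of $\widehat\beta$. The choice $\rho(b)=\lambda\|b\|_1$ gives the Lasso \citep{tib}, and the sorted $\ell_1$ norm $\rho(b)=\sum_i\lambda_i|b|_{(i)}$ gives SLOPE \citep{slope}. A selected model is judged by its false discovery proportion (FDP) and its true positive proportion (TPP).

When a constant fraction of the coefficients is non-zero, these two criteria conflict. \citet{sbc} found the exact TPP--FDP trade-off of the Lasso and showed that it persists without noise. \citet{bkrs} proved that SLOPE can exceed the highest power available to the Lasso, and that it nevertheless obeys a trade-off of its own.

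Both results assume independent Gaussian features. \citet[Section 2.1]{sbc} argue that such designs are favorable for model selection, so that negative results should extend beyond them. \citet[Section 6]{bkrs} leave correlated designs as an open problem. The extension is not automatic, because correlation can help. False discoveries are caused by the part of a null variable that the selected variables do not explain, and correlation can make this part arbitrarily small. This leaves two questions. (1) Is there any correlation structure under which SLOPE, or another convex penalty, escapes the trade-off? (2) If not, how much better than the Lasso under independence can one do?

\subsection{A first look at the results}

\paragraph*{A trade-off for every covariance} The answer to the first question is no. Let the rows of $X$ be Gaussian with any covariance $\Sigma$, and let $\beta$ have about $k=\epsilon p$ non-zero entries with random positions and signs. Theorem~\ref{thm:main} shows that if the power exceeds a universal constant below one, then the FDP exceeds a positive number depending only on $n/k$ and $\epsilon$. The theorem covers every convex penalty that is invariant under permutations and sign changes and vanishes only at the origin. It allows general losses and response models, and it allows the penalty to be tuned by an oracle who knows $\beta$.

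\paragraph*{Optimality of the Lasso under independence} As the power tends to one, the lower bound decays like $e^{-n/(2k)}$. The FDP of the Lasso with $\Sigma=I$ decays at the same rate. This answers the second question at the level of the error exponent (Corollary~\ref{cor:curve}).

\paragraph*{The threshold for exact recovery} \citet{wain} showed that when $\Sigma=I$, the Lasso recovers the signed support at the threshold $n=2k\log(p-k)$. Theorem~\ref{thm:exact} shows that no covariance and no penalty in our class recovers every pattern with fewer observations, to first order. This holds for linear and sublinear sparsity alike.

\medskip
The closest earlier result for correlated designs is the converse of \citet{wain}. It concerns exact recovery by the Lasso, and its constant deteriorates with the conditioning of $\Sigma$. \citet{cmw} characterize the Lasso for a given well-conditioned $\Sigma$, and \citet{kw} compute Hamming errors for particular block correlations. Irrepresentable conditions \citep{zy,pattern,gauge} decide whether a given pattern is recoverable under a given design. Limits for whole classes of convex penalties are known under independence \citep{cm,hl} and, for separable penalties, under right-rotationally invariant designs \citep{tyr}. We know of no earlier bound on selection errors that is uniform over $\Sigma$ and the signal strength, even for the Lasso.

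\subsection{Organization}

Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower} and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. Section~\ref{sec:disc} lists what remains open. The appendix proves Corollary~\ref{cor:curve}.

\section{Main results}\label{sec:main}

Write $s=\sgn(\beta)$ and $\widehat s=\sgn(\widehat\beta)$, and let $S$ and $\widehat S$ be their supports. We denote by $X_I$ the columns of $X$ indexed by $I$, and by $\Phi$ the standard normal distribution function. Our working assumptions are as follows.

\begin{itemize}
\item[(A1)] The rows of $X\in\R^{n\times p}$ are i.i.d.\ $\mathcal N(0,\Sigma)$, where $\Sigma$ is any positive definite matrix.

\item[(A2)] The pair $(\beta,w)$ is independent of $X$, and the response $y$ is a measurable function of $(X_S,\beta,w)$. The signs $s_j$ are i.i.d.\ with $\P(s_j=1)=\P(s_j=-1)=\epsilon/2$, where $0<\epsilon\le 1/2$. We put $k=\epsilon p$.

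\item[(A3)] The estimator $\widehat\beta$ minimizes $\ell(Xb)+\rho(b)$. The loss $\ell:\R^n\to[0,\infty)$ is convex and differentiable. The penalty $\rho:\R^p\to[0,\infty]$ is convex and lower semicontinuous, is invariant under permutations and sign changes of the coordinates, and vanishes exactly at $b=0$. Both $\ell$ and $\rho$ may depend measurably on $(X_S,\beta,w)$, and in particular on $y$.
\end{itemize}

Nothing is assumed about the magnitudes $|\beta_j|$ or the noise $w$. Thus (A2) includes noiseless linear models and logistic regression. Random signs are a standard model for a typical signal \citep{cp}, and they involve no loss of generality in the linear model with $\Sigma=I$. Assumption (A3) includes the Lasso, SLOPE and the elastic net, with squared, Huber or logistic loss. Fixed variable weights, and the usual $1/n$ scaling of the design, are absorbed into $\Sigma$.

With the convention $0/0=0$, define
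\[
\FDP=\frac{|\widehat S\setminus S|}{|\widehat S|},\qquad
\TPP=\frac{|\widehat S\cap S|}{|S|},\qquad
\TPP^{\pm}=\frac{|\{j\in S:\widehat s_j=s_j\}|}{|S|}.
\]
The signed power $\TPP^\pm$ is the natural quantity at the generality of (A2). We return to $\TPP$ in Section~\ref{sec:opt}.

\subsection{A lower bound for every covariance}

\begin{theorem}[Lower bound]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Assume (A1)--(A3), let $0<\eta\le1$, and put
\[
\nu=c\,\eta^{17},\qquad Q_\eta=\exp\Big\{-\frac{1+\eta}{2}\Big(\sqrt{n/k}+5\Big)^2\Big\}.
\]
Then
\begin{equation}\label{eq:main}
\P\big(\FDP\le q\ \text{ and }\ \TPP^\pm\ge1-\nu\big)\le 20\,e^{-qk}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $0<q\le \nu^2Q_\eta/\log(1/\epsilon)$;
\item[(b)] $0<q\le\nu^2\min\{1,\ Q_\eta/(\epsilon K^2)\}$, where $K$ is the condition number of $\Sigma$.
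\end{enumerate}
\end{theorem}

Part (a) is the main statement, and $\Sigma$ does not appear in it. If $\epsilon$ is fixed and $n/p\to\delta$, then $q$ may be taken to be a positive constant, and the probability in \eqref{eq:main} is exponentially small in $p$. In terms of sample size, driving both error rates below a small level $q$ at fixed $\epsilon$ requires $n\ge(2-o(1))k\log(1/q)$.

Part (b) gains a factor $1/\epsilon$ when the condition number is moderate. For instance, if $k\to\infty$, $\epsilon\to0$ and $K=\epsilon^{-o(1)}$, then both error rates can vanish only if $n\ge(2-o(1))k\log(p/k)$. To first order, this is the Donoho--Tanner boundary.

\begin{remark}
Suppose that the estimator is chosen from $N$ candidates satisfying (A3), by any rule that uses all of the data. A union bound multiplies the right side of \eqref{eq:main} by $N$. Under linear sparsity, the theorem therefore covers cross-validation over $e^{o(p)}$ SLOPE sequences.
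\end{remark}

\subsection{Optimality of the Lasso under independence}\label{sec:opt}

By the \emph{standard model} we mean the following special case of (A1)--(A3). The response is $y=X\beta+w$, with $X,\beta,w$ independent. The $\beta_j$ are i.i.d.\ from a symmetric prior $\Pi$ with $\P(\Pi\neq0)=\epsilon$. The estimator is a function of $(X,y)$ that solves \eqref{eq:ls} for a non-random penalty.

Consider all sequences of standard models with $p\to\infty$ and $n/p\to\delta$. The covariance, the prior, the noise and the penalty may change with $p$ in any way. The best FDP at full power is
\[
q_{\rm cvx}(\delta,\epsilon)=\lim_{u\uparrow1}\ \inf\Big\{\liminf_{p\to\infty}\E\,\FDP:\ \liminf_{p\to\infty}\E\,\TPP\ge u\Big\}.
\]
Let $q^\star_{\rm Lasso}(u;\delta,\epsilon)$ be the trade-off curve of \citet{sbc} for the Lasso with independent features.

\begin{corollary}[The optimal exponent]\label{cor:curve}
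Let $\nu$ and $Q_\eta$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] Put $q=\nu^2Q_\eta/\log(1/\epsilon)$ and suppose $qk\ge4$. In the standard model, $\E\,\TPP\ge1-\nu/10$ implies $\E\,\FDP\ge q/5$. In particular, $q_{\rm cvx}(\delta,\epsilon)>0$ for all $\delta>0$ and $0<\epsilon\le1/2$.
\item[(b)] There is an absolute constant $C$ such that, whenever $\delta\ge2\epsilon\log(e/\epsilon)$,
\[
\exp\Big(-\frac{\delta}{2\epsilon}-C\sqrt{\frac\delta\epsilon}\Big)\le q_{\rm cvx}(\delta,\epsilon)\le q^\star_{\rm Lasso}(1;\delta,\epsilon)\le\frac e\epsilon\exp\Big(-\frac\delta{2\epsilon}\Big).
\]
\end{enumerate}
\end{corollary}

Hence $\log q_{\rm cvx}$ and $\log q^\star_{\rm Lasso}(1)$ are both asymptotic to $-\delta/(2\epsilon)$ when $\delta/\epsilon\gg\log(1/\epsilon)$. This includes the limit $\epsilon\to0$ at any fixed sampling ratio $\delta$.

\subsection{The threshold for exact recovery}

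In the next theorem the sign pattern is fixed, and $k$ is an integer.

\begin{theorem}[Exact recovery]\label{thm:exact}
Assume (A1), and let $5\le k<p$. Suppose that for every $s\in\{-1,0,1\}^p$ with $k-1$ or $k$ non-zero entries, there are a vector $\beta$ with $\sgn(\beta)=s$, a response as in the first sentence of (A2), and an estimator as in (A3), such that $\P(\widehat s=s)\ge3/4$. Then for every $0<\eta\le1$,
\begin{equation}\label{eq:exact}
\Phi\Big(-\sqrt{\frac{1+\eta}{k-4}}\,\big(\sqrt n+\sqrt k+3\big)\Big)\le\frac{3}{\eta\,(p-k)}.
\end{equation}
Consequently, as $k\to\infty$ and $p-k\to\infty$, uniformly in $\Sigma$,
\[
n\ge(2-o(1))\,k\log(p-k).
\]
\end{theorem}

The effect sizes, the noise, the loss and the penalty may be chosen separately for each pattern. The constant $2$ is optimal. Indeed, for $\Sigma=I$ and strong enough signals, the Lasso recovers each given pattern with probability tending to one once $n\ge(2+\eta)k\log(p-k)$ \citep{wain}.

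\section{Preliminaries for proofs}\label{sec:prelim}

Throughout, $G\sim\mathcal N(0,\Sigma)$. For $I\subset[p]$ and $g\in\R^I$, let $\|g\|_I^2=g^\top\Sigma_{II}^{-1}g$. By the Schur complement formula, $\|g_{I'}\|_{I'}\le\|g\|_I$ when $I'\subset I$. We use Chernoff's bounds, the bounded differences inequality, and the Gaussian concentration and Poincar\'e inequalities in their usual forms \citep{blm}. We also use three further standard facts.

\begin{itemize}
\item[(F1)] For fixed $I$ and $x>0$, with probability at least $1-e^{-x^2/2}$, every unit vector $v\in\R^n$ satisfies $\|X_I^\top v\|_I\le\sqrt n+\sqrt{|I|}+x$. This is the operator norm bound for the standard Gaussian matrix $X_I\Sigma_{II}^{-1/2}$ \citep{ds}.

\item[(F2)] Let $v$ be a unit vector determined by $(X_I,\beta,w)$. Given these variables, $X^\top v$ has the law of $G$ conditioned on $G_I=X_I^\top v$. This follows by regressing the other columns on $X_I$.

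\item[(F3)] Let $U$ contain each index independently, with $\E|U|\le v$. If $f(U)$ changes by at most one when an index is added, then $\P(f\ge\E f+x)$ and $\P(f\le\E f-x)$ are at most $\exp\{-x^2/(2v+2x/3)\}$ \citep[Section 3]{mcd98}.
\end{itemize}

Let $r=-\nabla\ell(X\widehat\beta)$, which is the residual in the case of squared loss. The proofs of the two theorems use only the following properties of the estimator.

\begin{lemma}\label{lem:kkt}
Assume (A3).
\begin{enumerate}
\item[(a)] If $\widehat\beta\ne0$, then $r\ne0$, and $\widehat s_iX_i^\top r\ge|X_j^\top r|$ for all $i\in\widehat S$ and $j\notin\widehat S$.
\item[(b)] For each $I\supset S$ there is a vector $r_I$, determined by $(X_I,\beta,w)$, such that $r=r_I$ whenever $\widehat S\subset I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Optimality gives $g:=X^\top r\in\partial\rho(\widehat\beta)$. If $\widehat\beta\ne0$, then $g^\top\widehat\beta\ge\rho(\widehat\beta)>0$, so $r\neq0$. Obtain $b$ from $\widehat\beta$ by moving the $i$th entry to position $j$, with either sign. Then $\rho(b)=\rho(\widehat\beta)$, so $g^\top b\le g^\top\widehat\beta$. This says $\pm|\widehat\beta_i|g_j\le\widehat\beta_ig_i$, which proves (a).

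For (b), consider the problem restricted to vectors supported in $I$. It has a minimizer because $\rho$ is coercive. If $\widehat S\subset I$, every such minimizer $b$ also minimizes the full problem. The inequalities
\[
\ell(Xb)\ge\ell(X\widehat\beta)-r^\top X(b-\widehat\beta),\qquad \rho(b)\ge\rho(\widehat\beta)+r^\top X(b-\widehat\beta)
\]
must then be equalities. So $-r$ is a subgradient of $\ell$ at $Xb$, and we may take $r_I=-\nabla\ell(Xb)$.
\end{proof}

When $\widehat\beta\ne0$, define the \emph{selection threshold}
\[
t=\max_{j\notin\widehat S}|X_j^\top r|/\|r\|,
\]
with $t=0$ if $\widehat S=[p]$. It plays the role of the zero-threshold of \citet{bkrs}. For $F\subset S^c$ and $t_0>0$, let
\[
\mathcal B_F(t_0)=\big\{r_{S\cup F}\ne0\ \text{ and }\ |X_j^\top r_{S\cup F}|\le t_0\|r_{S\cup F}\|\ \text{ for all }j\notin S\cup F\big\}.
\]
Put $\psi(x)=x\log(e/x)$, which is increasing on $(0,1]$. The next lemma extends the primal--dual witness argument of \citet{wain} to allow a few false discoveries.

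\begin{lemma}\label{lem:union}
Let $0<q\le1/4$.
\begin{enumerate}
\item[(a)] If $\widehat\beta\ne0$, $|S|\le3k/2$, $\FDP\le q$ and $t\le t_0$, then $F=\widehat S\setminus S$ has $|F|\le2qk$, and $\mathcal B_F(t_0)$ occurs. There are at most $e^{2p\psi(q\epsilon)}$ sets with $|F|\le 2qk$.
\item[(b)] Condition on $(\beta,w)$ and fix $F$. Suppose that $j_1,\dots,j_N\notin S\cup F$ satisfy
\begin{equation}\label{eq:chain}
\Var\big(G_{j_l}\mid G_{S\cup F},G_{j_1},\dots,G_{j_{l-1}}\big)\ge t_0^2/a^2,\qquad l=1,\dots,N.
\end{equation}
Then $\mathcal B_F(t_0)$ has conditional probability at most $\exp\{-2N\Phi(-a)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $|F|\le q(|F|+|S|)$, Lemma~\ref{lem:kkt}, and $\sum_{i\le x}\binom pi\le(ep/x)^x$. For (b), reveal $X_{S\cup F}$ and then the columns $j_1,\dots,j_N$ in turn. By (F2), each constraint holds with conditional probability at most $1-2\Phi(-a)$.
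\end{proof}

This already gives a trade-off at every power level when $\Sigma$ is well conditioned.

\begin{proposition}\label{prop:easy}
Assume (A1)--(A3). Let $0<u\le1$ and $a=\sqrt{2K/u}\,(\sqrt{n/k}+3)$. If $0<q\le1/12$ and $9\psi(q\epsilon)\le\Phi(-a)$, then $\P(\FDP\le q,\ \TPP\ge u)\le4e^{-qk}$.
\end{proposition}

\begin{proof}
Outside an event of probability $3e^{-k/12}$, we have $k/2\le|S|\le3k/2$, and (F1) holds with $I=S$ and $x=\sqrt k$. If $\TPP\ge u$, Lemma~\ref{lem:kkt}(a) then gives $t^2uk/2\le\lambda_{\max}(\Sigma)(\sqrt n+3\sqrt k)^2$. Thus $t\le t_0:=a\lambda_{\min}(\Sigma)^{1/2}$. Every conditional variance is at least $\lambda_{\min}(\Sigma)$, and at least $p/6$ indices lie outside $S\cup F$. Lemma~\ref{lem:union} bounds the remaining probability by $\exp\{2p\psi(q\epsilon)-p\Phi(-a)/3\}\le e^{-qk}$.
\end{proof}

Here the condition number multiplies the exponent, so the bound becomes empty as $K$ grows. The next section removes this dependence at high power.

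\section{Lower bound on the trade-off}\label{sec:lower}

For an arbitrary $\Sigma$, the threshold $t$ has no natural scale, and we do not know that it concentrates. We therefore compare $t$ with its own median $t_0$ on the event of accurate selection. Accurate selection with $t\ge t_0$ forces typical principal submatrices of $\Sigma$ to have \emph{more than $k$} large eigenvalues. The selected variables cannot account for all of these directions, so many null variables retain a large conditional variance. This makes accurate selection with $t\le t_0$ unlikely.

Fix the parameters
\[
\theta=\frac\eta{10},\qquad\kappa=\frac{\theta^4}{130},\qquad\gamma=\frac{\kappa^4}6,\qquad R=\sqrt n+3\sqrt k,\qquad a=\sqrt{1+\eta}\,\frac R{\sqrt k},
\]
and note that $(1-\theta)^{-6}\le1+\eta$. Since $\gamma$ is a constant multiple of $\eta^{16}$, a small enough $c$ ensures
\begin{equation}\label{eq:nu}
2\nu\log(1/\nu)+12\nu\le\gamma/2.
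\end{equation}
In both cases of Theorem~\ref{thm:main} we have $q\le\nu^2$. Hence $4q\le\nu$ and $2q\le\gamma\le\kappa^2$. Define
\[
\mathcal A=\{\FDP\le q,\ \TPP^\pm\ge1-\nu,\ |S|\le3k/2\}.
\]
On $\mathcal A$ we have $\widehat\beta\ne0$ and $|\widehat S\setminus S|\le2qk$, and $\widehat s$ differs from $s$ in at most $2\nu k$ coordinates.

\subsection{From selection patterns to interpolation}

For the Lasso, all selected variables have the same absolute correlation with the residual. For a general penalty, Lemma~\ref{lem:kkt}(a) gives only inequalities. The following identity converts these inequalities into equalities at no cost in probability. Its proof by one-coordinate replacement follows the clutter percolation argument of \citet{mcd80}, and the statement is a relative of the theory of lopsided sets \citep{law}.

Let $I(1)=[1,\infty)$, $I(0)=[-1,1]$ and $I(-1)=(-\infty,-1]$.

\begin{lemma}\label{lem:identity}
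Let $T$ be a finite set and let $\mathcal C\subset\R^T$ be convex. Let $(I_j)_{j\in T}$ be independent and equal to $I(1),I(0),I(-1)$ with probabilities $\frac14,\frac12,\frac14$. Let $(I'_j)_{j\in T}$ be independent and uniform over the four sets $\{1\}$, $\{-1\}$, $[-1,1]$ and $\R$. Then
\[
\P\Big(\mathcal C\cap\prod_jI_j\ne\emptyset\Big)=\P\Big(\mathcal C\cap\prod_jI'_j\ne\emptyset\Big).
\]
\end{lemma}

\begin{proof}
Replace $I_j$ by $I_j'$ for one $j$ at a time, conditioning on the constraints at all other coordinates. Let $Y$ be the set of values of $g_j$ over the points $g\in\mathcal C$ that satisfy those constraints. By convexity, $Y$ is an interval. Both $\P(Y\cap I_j\ne\emptyset)$ and $\P(Y\cap I_j'\ne\emptyset)$ equal
\[
\begin{cases}
1&\text{if $Y$ contains both $1$ and $-1$},\\
3/4&\text{if $Y$ contains exactly one of them},\\
1/2&\text{if $\emptyset\ne Y\subset(-1,1)$},\\
1/4&\text{if $Y\neq\emptyset$ and $Y\cap[-1,1]=\emptyset$},\\
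0&\text{if $Y=\emptyset$}.
\end{cases}
\]
These cases are exhaustive, so no replacement changes the probability.
\end{proof}

Enlarge $S$ to a set $U$ by adding each null index, independently of everything else, with probability
\begin{equation}\label{eq:pi}
\pi=\frac{\epsilon\kappa}{(1-\epsilon)(1-\kappa)}\le3\epsilon\kappa .
\end{equation}
Then $U$ contains each index independently with probability $\epsilon/(1-\kappa)$. Given $U$, each of its elements is null independently with probability $\kappa$.

Fix $t_0>0$ and put $\Lambda=R/t_0$. For a fixed set $U$, let $\sigma\in\{-1,0,1\}^U$ have i.i.d.\ symmetric entries with $\P(\sigma_j=0)=\kappa$, and let
\[
\mathcal K_U=\{g\in[-1,1]^U:\|g\|_U\le\Lambda\}.
\]
Call $U$ \emph{rich} if $|U|\le3k$ and, with probability at least $e^{-\gamma k}$, some $g\in\mathcal K_U$ agrees with $\sigma$ on the support of $\sigma$.

\begin{lemma}\label{lem:rich}
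If $\P(\mathcal A,\ t\ge t_0)\ge4e^{-\gamma k/2}$, then $\P(U\text{ is rich})\ge e^{-\gamma k}$.
\end{lemma}

\begin{proof}
Enlarge $S$ to another set $T$ by adding each null index independently with probability $\epsilon/(1-\epsilon)$. Then $T$ is independent of $X$ and contains each index independently with probability $2\epsilon$. Given $T$, the signs $s_j$, $j\in T$, are independent and equal $1,0,-1$ with probabilities $\frac14,\frac12,\frac14$. Denote their joint law by $\mu_T$.

Let $\mathcal C_T=\{g\in\R^T:\|g\|_T\le\Lambda\}$. Let $\mathcal F_T$ be the set of patterns $z\in\{-1,0,1\}^T$ for which $\mathcal C_T$ meets $\prod_jI(z_j)$. This set does not depend on the data.

Outside an event of probability $e^{-k/6}+e^{-k/2}\le2e^{-\gamma k/2}$, we have $|T|\le3k$, and $\|X_T^\top v\|_T\le R$ for all unit vectors $v$. Suppose in addition that $\mathcal A$ occurs and $t\ge t_0$. Then $X_T^\top r/(t\|r\|)\in\mathcal C_T$, and Lemma~\ref{lem:kkt}(a) shows that $\widehat s_T\in\mathcal F_T$. So with probability at least $2e^{-\gamma k/2}$, we have $|T|\le3k$ and $s_T$ is within Hamming distance $2\nu k$ of $\mathcal F_T$.

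A pattern $z$ has $\binom{|T|}i2^i$ patterns at distance $i$, each of mass at most $2^i\mu_T(z)$. For $|T|\le3k$, \eqref{eq:nu} gives
\[
\sum_{i\le2\nu k}\binom{|T|}i4^i\le\nu^{-2\nu k}(1+4\nu)^{3k}\le e^{\gamma k/2}.
\]
Therefore $\E[\mu_T(\mathcal F_T)\mathbf 1\{|T|\le3k\}]\ge2e^{-\gamma k}$.

By Lemma~\ref{lem:identity}, $\mu_T(\mathcal F_T)$ is the probability that $\mathcal C_T$ meets $\prod_jI_j'$. Keep each constraint $I_j'=[-1,1]$ independently with probability $2\kappa/(1-\kappa)$, and otherwise relax it to $\R$. The set $U'\subset T$ of coordinates that remain constrained has the same law as $U$. Given $U'$, its constraints are independent. Each is $[-1,1]$ with probability $\kappa$, and is otherwise equally likely to be $\{1\}$ or $\{-1\}$. Since $\|g_{U'}\|_{U'}\le\|g\|_T$, a feasible point of $\mathcal C_T$ restricts to a feasible point of $\mathcal K_{U'}$. Splitting according to whether $U'$ is rich gives $2e^{-\gamma k}\le\P(U'\text{ is rich})+e^{-\gamma k}$.
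\end{proof}

\subsection{Interpolation forces large eigenvalues}

Let $\lambda_1(U)\ge\lambda_2(U)\ge\cdots$ be the eigenvalues of $\Sigma_{UU}$. Define the \emph{defect} $D(U)$ as the least integer $d\ge0$ such that
\[
\sum_{i\le|U|-d}\frac1{\lambda_i(U)}\le B:=\frac{\Lambda^2}{(1-\theta)^3}.
\]
The set $U$ contains about $\kappa k$ null variables. The point of the next lemma is that the defect is of the smaller order $\kappa^2k$. Its last step uses the familiar principle that a matrix close to the identity has high rank \citep[see][]{alon}.

\begin{lemma}\label{lem:defect}
If $U$ is rich, then $D(U)\le10\kappa^2k/\theta^2$.
\end{lemma}

\begin{proof}
Let $h(\sigma)=\min_{g\in\mathcal K_U}\sum_j(|\sigma_j|-\sigma_jg_j)$, and let $g=g(\sigma)$ attain the minimum. Each summand lies in $[0,2]$, so changing one $\sigma_j$ changes $h$ by at most $2$. The bounded differences inequality gives
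\[
e^{-\gamma k}\le\P(h=0)\le\exp\{-(\E h)^2/(6k)\}.
\]
Hence $\E h\le\kappa^2k$.

Put $M=\E[g\sigma^\top]/(1-\kappa)$. The variables $\sigma_j/\sqrt{1-\kappa}$ are orthonormal, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\|\E[v\sigma^\top]\|_F^2\le(1-\kappa)\,\E\|v\|^2
\end{equation}
for every random vector $v$. Write $g=\sigma+g'+g''$, where $g'_i=(g_i-\sigma_i)\mathbf 1\{\sigma_i\ne0\}$ and $g''_i=g_i\mathbf 1\{\sigma_i=0\}$. Since $\|g'\|^2\le2h$, we have $\|\E[g'\sigma^\top]\|_F^2\le2(1-\kappa)\kappa^2k$.

Next, $\E[g_i''\sigma_i]=0$, and $\E[g''_i\sigma_j]=\kappa\,\E[g_i\sigma_j\mid\sigma_i=0]$ for $j\ne i$. Apply Bessel's inequality conditionally on $\sigma_i=0$ and use $|g_i|\le1$. This gives $\sum_j(\E[g_i''\sigma_j])^2\le(1-\kappa)\kappa^2$ for each $i$. As $|U|\le3k$,
\[
\|M-I\|_F^2\le\frac{(\sqrt2+\sqrt3)^2\kappa^2k}{1-\kappa}\le10\kappa^2k.
\]

Let $d$ be the number of singular values of $M$ below $1-\theta$. Then $\|(M-I)x\|\ge\theta\|x\|$ on a subspace of dimension $d$, so $d\le10\kappa^2k/\theta^2$. Also $MM^\top\succeq(1-\theta)^2P$ for an orthogonal projection $P$ of rank $|U|-d$. Let $H=\Sigma_{UU}^{-1}$. Ky Fan's minimum principle and \eqref{eq:bessel} with $v=H^{1/2}g$ give
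\[
\sum_{i\le|U|-d}\frac1{\lambda_i(U)}\le\tr(HP)\le\frac{\|H^{1/2}M\|_F^2}{(1-\theta)^2}\le\frac{\Lambda^2}{(1-\kappa)(1-\theta)^2}\le B.
\]
Thus $D(U)\le d$.
\end{proof}

Rich sets may be exponentially rare. The defect is stable enough that this does not matter.

\begin{lemma}\label{lem:typical}
If $\P(U\text{ is rich})\ge e^{-\gamma k}$, then $\P\big(D(U)>12\kappa^2k/\theta^2\big)\le e^{-\gamma k}$.
\end{lemma}

\begin{proof}
For $j\notin U$, Cauchy interlacing gives $\lambda_i(U\cup\{j\})\ge\lambda_i(U)\ge\lambda_{i+1}(U\cup\{j\})$. So adding $j$ increases $|U|-D(U)$ by $0$ or $1$, and it changes $D$ by at most one. By (F3) with $v=3k/2$, each of the events $D\le\E D-\kappa^2k$ and $D\ge\E D+\kappa^2k$ has probability at most $e^{-\kappa^4k/4}<e^{-\gamma k}$. The first bound and Lemma~\ref{lem:defect} force $\E D\le10\kappa^2k/\theta^2+\kappa^2k$. The second bound completes the proof.
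\end{proof}

\subsection{Large eigenvalues leave noise in the null variables}

Let $\widetilde H$ be obtained from $H=\Sigma_{UU}^{-1}$ by setting its $D(U)$ largest eigenvalues to zero, with ties broken by a rule that depends only on $U$. Define
\[
U_0=\{j\in U:\widetilde H_{jj}\le(1+\theta)B/k\}.
\]
Since $\widetilde H\succeq0$ and $\tr\widetilde H\le B$, we have $|U\setminus U_0|\le k/(1+\theta)$.

\begin{lemma}\label{lem:variance}
Let $\emptyset\ne J\subset U_0$ and $F\subset[p]\setminus J$ satisfy $D(U)+|F|\le\theta|J|$. Then some $j\in J$ has $\Var(G_j\mid G_{(U\cup F)\setminus J})\ge t_0^2/a^2$.
\end{lemma}

\begin{proof}
The covariance of $G_J$ given $G_{U\setminus J}$ is $(H_{JJ})^{-1}$. Let $\Gamma$ be its covariance given $G_{(U\cup F)\setminus J}$. These two positive definite matrices differ by a matrix of rank at most $|F|$, and so do their inverses. Hence $\Gamma^{-1}-\widetilde H_{JJ}$ has rank at most $D(U)+|F|$. Let $P$ be the orthogonal projection onto its kernel. By the Cauchy--Schwarz inequality,
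\[
(1-\theta)^2|J|^2\le(\tr P)^2\le\tr(P\Gamma)\tr(P\Gamma^{-1})\le\tr\Gamma\cdot\tr\widetilde H_{JJ}\le\tr\Gamma\cdot|J|\,\frac{(1+\theta)B}k.
\]
So the average diagonal entry of $\Gamma$ is at least $(1-\theta)^6k/\Lambda^2\ge t_0^2/a^2$.
\end{proof}

\begin{proposition}\label{prop:noise}
Suppose $\P(\mathcal A,\ t\ge t_0)\ge4e^{-\gamma k/2}$, and put $m=\theta\kappa k/10$. With probability at least $1-6e^{-\gamma k}$, the support $S$ has the following properties for every $F\subset S^c$ with $|F|\le\kappa^2k$.
\begin{enumerate}
\item[(i)] There are $N\ge m$ indices $j_1,\dots,j_N\notin S\cup F$ that satisfy \eqref{eq:chain}.
\item[(ii)] At least $\theta p/60$ indices $j$ satisfy $\Var(G_j\mid G_{S\cup F})\ge t_0^2/a^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call the pair $(S,U)$ \emph{regular} if $D(U)\le12\kappa^2k/\theta^2$ and $|U_0\setminus S|\ge\theta\kappa k/4$. With probability at least $1-e^{-\theta^2k/32}$ we have $|U|\ge(1-\theta/4)k$, and then $|U_0|\ge\theta k/2$. Given such a $U$, the count $|U_0\setminus S|$ is binomial with parameters $|U_0|$ and $\kappa$. It falls below $\theta\kappa k/4$ with probability at most $e^{-\theta\kappa k/16}$. By Lemmas~\ref{lem:rich} and~\ref{lem:typical}, the pair is therefore regular with probability at least $1-3e^{-\gamma k}$. By Markov's inequality, $\P(\text{regular}\mid S)\ge1/2$ with probability at least $1-6e^{-\gamma k}$. Fix such an $S$, and fix $F$.

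Take any $U$ for which $(S,U)$ is regular. The set $J_1=U_0\setminus(S\cup F)$ has at least $2m$ elements, and
\[
D(U)+|F|\le13\kappa^2k/\theta^2=\theta m.
\]
As long as $|J_l|\ge m$, choose $j_l\in J_l$ by Lemma~\ref{lem:variance} and put $J_{l+1}=J_l\setminus\{j_l\}$. This continues for at least $m$ steps. The conditioning set at step $l$ contains $S\cup F\cup\{j_1,\dots,j_{l-1}\}$, and conditioning on fewer variables cannot decrease a variance. This proves (i).

Let $N'$ be the number of indices in (ii). We have just shown that $U\setminus S$ contains at least $m$ of them whenever $(S,U)$ is regular. Taking the expectation given $S$ yields $N'\pi\ge m/2$. By \eqref{eq:pi}, $N'\ge\theta p/60$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\P(|S|>3k/2)\le e^{-k/12}\le e^{-qk}$, it suffices to prove $\P(\mathcal A)\le16e^{-qk}$. As $q\le\gamma/2$, we may assume $\P(\mathcal A)\ge8e^{-\gamma k/2}$.

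On $\mathcal A$ we have $|S\cup\widehat S|<2k\le p$, so some null index $j$ is not selected. Lemma~\ref{lem:kkt} and (F2) with $I=[p]\setminus\{j\}$ show that $t>0$ almost surely on $\mathcal A$. Let $t_0>0$ be a median of $t$ given $\mathcal A$. Then Proposition~\ref{prop:noise} applies, and
\begin{equation}\label{eq:median}
\P(\mathcal A)\le2\,\P(\mathcal A,\ t\le t_0).
\end{equation}

Condition on $(\beta,w)$, with $S$ as in that proposition. Fix $F\subset S^c$ with $|F|\le2qk$, and put $\Delta=\Phi(-a-1)$. Property (i) and Lemma~\ref{lem:union}(b) give
\begin{equation}\label{eq:Ba}
\P(\mathcal B_F(t_0)\mid\beta,w)\le\exp(-\theta\kappa\Delta k/5).
\end{equation}

For a second bound, use the $N'\ge\theta p/60$ indices in (ii). A shift cannot increase the centered Gaussian measure of a symmetric convex set \citep{and}. So, by (F2), the same probability is at most $\P(\|Z\|_\infty\le a)$. Here $Z\in\R^{N'}$ is centered Gaussian, and its covariance is the conditional correlation matrix of these coordinates given $G_{S\cup F}$. That matrix has norm at most $K$.

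Let $\zeta$ be the Euclidean distance from $Z$ to $[-a,a]^{N'}$. It is a $\sqrt K$-Lipschitz function of a standard Gaussian vector, and $\E\zeta^2\ge2N'\Delta$. The Poincar\'e inequality gives $(\E\zeta)^2\ge2N'\Delta-K$. Gaussian concentration then gives
\begin{equation}\label{eq:Bb}
\P(\mathcal B_F(t_0)\mid\beta,w)\le\P(\zeta=0)\le e^{-(\E\zeta)^2/(2K)}\le2\exp\Big(-\frac{\theta\Delta p}{60K}\Big).
\end{equation}

It remains to pay for the union over $F$. Below, $C$ denotes absolute constants that do not depend on $c$. Write $Q_\eta=e^{-b^2/2}$ with $b>0$. Then $b\ge a+2$, so the Gaussian tail estimate gives $b^2Q_\eta\le C\Phi(-(b-1))\le C\Delta$. In case (a), monotonicity of $\psi$ yields
\[
p\psi(q\epsilon)\le\frac{k\nu^2Q_\eta}{\log(1/\epsilon)}\Big(1+2\log\frac1\nu+\frac{b^2}2+2\log\frac1\epsilon\Big)\le C\nu\Delta k.
\]
In case (b), it yields
\[
p\psi(q\epsilon)\le\frac{p\nu^2Q_\eta}{K^2}\Big(1+2\log\frac1\nu+\frac{b^2}2+2\log K\Big)\le\frac{C\nu\Delta p}K.
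\]
Now $\theta\kappa$ is a constant multiple of $\eta^5$, while $\nu=c\eta^{17}$. For $c$ small enough, \eqref{eq:Ba} in case (a) and \eqref{eq:Bb} in case (b) are therefore at most $2e^{-3p\psi(q\epsilon)}$. By Lemma~\ref{lem:union}(a) and $p\psi(q\epsilon)\ge qk$,
\[
\P(\mathcal A,\ t\le t_0)\le6e^{-\gamma k}+2e^{-qk}\le8e^{-qk}.
\]
Together with \eqref{eq:median}, this proves the theorem.
\end{proof}

\section{Lower bound for exact recovery}\label{sec:exact}

The preceding argument finds only about $k$ nearly independent chances for a false discovery when $\Sigma$ is arbitrary. To obtain $\log(p-k)$ we must count all null variables, even if they form tight clusters. We first reduce every penalty to the $\ell_1$ norm, and then construct $p-k+1$ disjoint events.

In this section, assume the hypothesis of Theorem~\ref{thm:exact} and put $R=\sqrt n+\sqrt k+3$. For a set $S$, write $G_{S^c}=A_SG_S+\xi_S$, where $A_S=\Sigma_{S^cS}\Sigma_{SS}^{-1}$ and $\xi_S$ is independent of $G_S$. For $s\in\{-1,1\}^S$ and $\tau>0$, let
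\[
\omega_\tau(S,s)=\P\big(\|A_Ss+\tau\xi_S\|_\infty\le1\big)=\P\big(\|\tau G\|_\infty\le1\mid\tau G_S=s\big).
\]

\subsection{Reduction to the Lasso}

\begin{lemma}\label{lem:face}
Let $|S|\in\{k-1,k\}$ and $s\in\{-1,1\}^S$. Then $\|A_Ss\|_\infty\le1$, and $\omega_\tau(S,s)\ge2/3$ for all $0<\tau\le\|s\|_S/R$.
\end{lemma}

\begin{proof}
Consider the set
\[
\mathcal C=\big\{(g,t)\in\R^S\times\R:\ \|g\|_S\le R,\ \P(\|A_Sg+\xi_S\|_\infty\le t)\ge2/3\big\}.
\]
Marginals of log-concave functions are log-concave \citep{prek}, so the probability above is log-concave in $(g,t)$. Hence $\mathcal C$ is convex. Every point of $\mathcal C$ has $t>0$, because $\xi_S$ is non-degenerate.

Fix $s$, and take the response and the estimator supplied for it. When $r_S\ne0$, put $g=X_S^\top r_S/\|r_S\|$ and $t=\min_{i\in S}s_ig_i$. By Lemma~\ref{lem:kkt} and (F1) with $x=3$, with probability at least $3/4-e^{-9/2}>2/3$ we have
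\[
r_S\ne0,\qquad\|g\|_S\le R,\qquad\|X_{S^c}^\top r_S\|_\infty\le t\|r_S\|.
\]
Condition on $(X_S,\beta,w)$ and use (F2). For some realization, $(g,t)\in\mathcal C$. Thus for every $s$, the set $\mathcal C$ contains a point with $s_ig_i\ge t$ for all $i\in S$.

We turn these inequalities into equalities one coordinate at a time. Order $S$. Suppose that for every $s$ there is a point of $\mathcal C$ with $s_lg_l=t$ for $l<i$ and $s_lg_l\ge t$ for $l\ge i$. Join the point for $s$ to the point for the pattern with $s_i$ reversed. Along this segment, the constraints at $l\ne i$ continue to hold, while $s_ig_i-t$ passes from a non-negative value to a negative one. So it vanishes somewhere, which completes the induction step.

Hence for every $s$ there is $t>0$ with $(ts,t)\in\mathcal C$. This means $1/t\ge\|s\|_S/R$ and $\omega_{1/t}(S,s)\ge2/3$. If $\|A_Ss\|_\infty>1$, then $\omega_{1/t}(S,s)<1/2$, so $\|A_Ss\|_\infty\le1$. Convexity of the cube now shows that $\omega_\tau(S,s)$ is non-increasing in $\tau$.
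\end{proof}

\subsection{Counting the facets}

The next lemma uses the disjointness of the outer normal prisms over the facets of a polytope. \citet{naz} used the same device to bound Gaussian perimeters. Let $L(S)=\max_{s\in\{-1,1\}^S}\|s\|_S^2$.

\begin{lemma}\label{lem:prism}
For every $S_0$ with $|S_0|=k-1$,
\[
\sum_{j\notin S_0}\Phi\Big(-\frac R{\sqrt{L(S_0)\Var(G_j\mid G_{S_0})}}\Big)\le\frac32.
\]
\end{lemma}

\begin{proof}
Let $s_0$ attain $L(S_0)$, and put $\tau=\sqrt{L(S_0)}/R$. Let $Y=A_{S_0}s_0+\tau\xi_{S_0}$, with mean $\mu$ and covariance $\Gamma$. For $j\notin S_0$, choose $\chi_j\in\{-1,1\}$ with $\chi_j\mu_j\ge0$, and define
\[
Y^{(j)}=Y-\frac{Y_j-\chi_j}{\Gamma_{jj}}\,\Gamma e_j,\qquad\mathcal E_j=\{\chi_jY_j>1,\ \|Y^{(j)}\|_\infty\le1\}.
\]
The vector $Y^{(j)}$ is independent of $Y_j$ and has the law of $Y$ given $Y_j=\chi_j$. Let $S=S_0\cup\{j\}$ and $s=(s_0,\chi_j)$. Since $\|s\|_S\ge\|s_0\|_{S_0}=\tau R$, Lemma~\ref{lem:face} gives
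\[
\P(\mathcal E_j)=\P(\chi_jY_j>1)\,\omega_\tau(S,s)\ge\tfrac23\,\Phi\big(-\Gamma_{jj}^{-1/2}\big).
\]

On $\mathcal E_j$, the point $Y^{(j)}$ lies on the facet $\{x_j=\chi_j\}$ of the cube $[-1,1]^{S_0^c}$, and $\Gamma^{-1}(Y-Y^{(j)})$ is a positive multiple of the outer normal $\chi_je_j$. So $Y^{(j)}$ is the unique point of the cube nearest to $Y$ in the norm defined by $\Gamma^{-1}$. Consequently $Y$ determines $j$, and the events $\mathcal E_j$ are disjoint. Sum their probabilities and use $\Gamma_{jj}=\tau^2\Var(G_j\mid G_{S_0})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Average the summands of Lemma~\ref{lem:prism} over all pairs $(S_0,j)$, and group them by $S=S_0\cup\{j\}$. We obtain a set $S$ of size $k$ for which, with $H=\Sigma_{SS}^{-1}$,
\begin{equation}\label{eq:avg}
\frac1k\sum_{j\in S}\Phi\Big(-R\sqrt{\frac{H_{jj}}{L(S\setminus\{j\})}}\Big)\le\frac3{2(p-k+1)}.
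\end{equation}
Fix $j\in S$ and put $S_0=S\setminus\{j\}$. For $s\in\{-1,1\}^S$, the Schur complement formula reads
\[
\|s\|_S^2=\|s_{S_0}\|_{S_0}^2+H_{jj}(s_j-\mu_j)^2,\qquad\mu_j=(A_{S_0}s_{S_0})_j.
\]
By Lemma~\ref{lem:face}, $|\mu_j|\le1$. Averaging over uniform signs gives $L(S_0)\ge\tr H-2H_{jj}$.

By Markov's inequality, at least a fraction $\eta/(1+\eta)\ge\eta/2$ of the indices $j\in S$ satisfy $H_{jj}\le(1+\eta)\tr H/k$. For each of them, $H_{jj}/L(S\setminus\{j\})\le(1+\eta)/(k-4)$. Keeping only these terms in \eqref{eq:avg} proves \eqref{eq:exact}.

Finally, $-\log\Phi(-x)\sim x^2/2$ as $x\to\infty$. For each fixed $\eta$, \eqref{eq:exact} therefore gives $\liminf n/(k\log(p-k))\ge2/(1+\eta)$. Let $\eta\to0$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that the conflict between power and false discoveries is not an artifact of independent features, nor of the sorted $\ell_1$ norm. It follows from the two properties in Lemma~\ref{lem:kkt}: the selected variables are those most correlated with the residual, and deleting unselected variables does not change the residual. A method that escapes the trade-off must give up one of them. Thresholding a convex fit gives up the first, as do the nonconvex penalties studied by \citet{lw} and the $\ell_0$ penalty studied by \citet{sbc}.

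Several questions remain open. First, our bound is sharp in the exponent only. The constant $c$ produced by the proof is very small, and we do not determine $q_{\rm cvx}(\delta,\epsilon)$ at a given $(\delta,\epsilon)$. Second, the covariance-free bound concerns power close to one. At lower power we have only Proposition~\ref{prop:easy}, which depends on the condition number. Third, the two theorems together suggest that FDP at most $q$ at full power requires $n\ge(2-o(1))k\log(p/(qk))$ for every $\Sigma$, at all sparsity levels. This would follow from Theorem~\ref{thm:main}(b) with $K$ removed. Finally, both theorems use signals of both signs and penalties that treat all coordinates alike. Signals of a known sign, and grouped penalties such as group SLOPE, seem to need a different argument.

\appendix

\section{Sign errors and the proof of Corollary~\ref{cor:curve}}

To pass from $\TPP^\pm$ to $\TPP$, we show that an estimator with few false discoveries makes few sign errors. Let $V=|\widehat S\setminus S|$ and $W=|\{j:\beta_j\widehat\beta_j<0\}|$.

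\begin{lemma}\label{lem:signs}
In the standard model, $\E[W\mathbf 1\{V\le v\}]\le\frac{\epsilon}{1-\epsilon}(2v+1)$ for every $v\ge0$.
\end{lemma}

\begin{proof}
Draw $z$ independently from the law of $\Pi$ given $\Pi\ne0$. For $j\notin S$, let \emph{problem $j$} be the regression with coefficients $\beta+ze_j$ and the same $X$ and $w$. Let $r^{(j)}$ be its residual. Let $\mathcal W$ be the set of $j\notin S$ such that problem $j$ selects $j$ with the wrong sign and makes at most $v$ false discoveries. Since the coefficients are i.i.d.,
\[
\E[W\mathbf 1\{V\le v\}]=\frac\epsilon{1-\epsilon}\,\E|\mathcal W|.
\]

Take distinct $i,j\in\mathcal W$, and suppose that problem $j$ does not select $i$. Lemma~\ref{lem:kkt}(a) gives $z(X_j-X_i)^\top r^{(j)}\le0$. Equality has probability zero, by Lemma~\ref{lem:kkt}(b) and (F2) with $I=[p]\setminus\{i\}$. If problem $i$ does not select $j$ either, then adding the two strict inequalities gives
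\[
\big\langle z(X_j-X_i),\ r^{(j)}-r^{(i)}\big\rangle<0.
\]
This is impossible. The vector $z(X_j-X_i)$ is the difference of the two responses, and for any two responses, monotonicity of $\partial\rho$ gives
\[
\langle y-y',r-r'\rangle=\|r-r'\|^2+\langle\widehat\beta-\widehat\beta',X^\top r-X^\top r'\rangle\ge0.
\]
So, almost surely, each pair in $\mathcal W$ produces a false discovery in one of its two problems. Thus $\binom{|\mathcal W|}2\le v|\mathcal W|$, which gives $|\mathcal W|\le2v+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
(a) Suppose that $\E\,\TPP\ge1-\nu/10$ and $\E\,\FDP<q/5$. By the Markov and Chernoff inequalities, with probability at least $3/5-2e^{-k/12}$,
\[
\FDP\le q,\qquad\TPP\ge1-\nu/2,\qquad k/2\le|S|\le3k/2.
\]
On this event, $V\le2qk$. By Lemma~\ref{lem:signs},
\[
\P(W>\nu k/4,\ V\le2qk)\le\frac{4(4qk+1)}{\nu k}\le\frac{20q}\nu\le20\nu.
\]
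Hence $\FDP\le q$ and $\TPP^\pm\ge1-\nu$ hold together with probability at least $3/5-2e^{-k/12}-20\nu$. This exceeds $1/2$, because $c$ is small and $k\ge4/q\ge4/c^2$. Theorem~\ref{thm:main} bounds the same probability by $20e^{-4}<1/2$, which is a contradiction.

(b) For the lower bound, let $x=\sqrt{\delta/\epsilon}\ge1$ and apply (a) with $\eta=1/x$. In the limit, $-\log Q_\eta=x^2/2+O(x)$. Also $\nu^2=c^2x^{-34}$ and $\log(1/\epsilon)\le x^2/2$. This gives the first inequality.

For the upper bounds, let $Z$ be standard normal and put
\[
\Psi(t)=(1-\epsilon)\,\E(|Z|-t)_+^2+\epsilon(1+t^2).
\]
We use the following facts from \citet[Theorem 2.1, Sections 2.3 and 2.5, Appendix C]{sbc}. If $\Psi(t)=\delta$ has a positive root, then $q^\star_{\rm Lasso}$ is defined and increasing on $[0,1]$. For each $0<u<1$, the Lasso with independent features then approaches the point $(u,q^\star_{\rm Lasso}(u))$ in probability, for suitable priors and penalties. Finally, with $t^\star$ the largest root,
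\[
q^\star_{\rm Lasso}(1)=\frac{2(1-\epsilon)\Phi(-t^\star)}{2(1-\epsilon)\Phi(-t^\star)+\epsilon}.
\]

Let $t_1=\sqrt{\delta/\epsilon-2}$. Our hypothesis gives $\E(|Z|-t_1)_+^2\le e^{-t_1^2/2}\le\epsilon$, so $\Psi(t_1)<\delta$. Hence a root exists, and $t^\star\ge t_1$. With independent features, symmetrizing the prior does not change the law of $(\TPP,\FDP)$. Therefore
\[
q_{\rm cvx}(\delta,\epsilon)\le q^\star_{\rm Lasso}(1)\le\frac{2\Phi(-t_1)}\epsilon\le\frac{e^{-t_1^2/2}}\epsilon=\frac e\epsilon\,e^{-\delta/(2\epsilon)}.\qedhere
\]
\end{proof}

\end{document}
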